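\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\hal}{\hat\alpha}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\given}{\,|\,}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title{A short proof of coverage for empirical Bayes\\ spike and slab credible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

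\begin{abstract}
Castillo and Szab\'o proved that, for sparse normal means, empirical Bayes credible balls
built from a heavy-tailed spike and slab prior have adaptive $d_q$--diameter and coverage
tending to one under an excessive-bias condition. A short self-contained proof of this
theorem is given. The first-order condition for the marginal likelihood bounds the bias on
large signals for every data set, and a single calculation under the null distribution
handles the remaining coordinates. The constants are explicit, the range of losses widens
from $q>2\delta$ to $q>\delta$, where $\delta$ is the tail index of the slab, and the
minimax bound on the posterior risk is obtained on the way.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $X=(X_1,\ldots,X_n)$ be given by
\[ X_i=\te_{0,i}+\eps_i,\qquad i=1,\ldots,n, \]
where the $\eps_i$ are independent $\cN(0,1)$ variables. The unknown vector $\te_0$ lies in
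the class $\ell_0[s]$ of vectors with no more than $s$ nonzero entries, and $s=o(n)$. For
$0<q\le2$, errors are measured by
\[ d_q(\te,\te')=\sum_{i=1}^n|\te_i-\te_i'|^q, \]
for which the minimax rate on $\ell_0[s]$ is $s\log^{q/2}(n/s)$, see \cite{djhs}.

We ask whether a Bayesian credible ball, built without knowledge of $s$, can have a diameter
of this order and also contain $\te_0$ with high probability. Some restriction on $\te_0$ is
unavoidable, see \cite{nvdg,cs}. For spike and slab priors tuned by marginal likelihood,
Castillo and Szab\'o \cite{cs} gave a positive answer under an excessive-bias condition. The
aim of this paper is a simpler proof of their theorem.

\subsection{The prior and its posterior}

For a weight $\al\in(0,1]$ and a symmetric density $\ga$, the prior $\Pi_\al$ draws the
coordinates of $\te$ independently from $(1-\al)\delta_0+\al\ga$. Let $\phi$ be the
$\cN(0,1)$ density and $g=\phi*\ga$. Under the posterior $\Pi_\al[\cdot\given X]$ the
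coordinates remain independent, and the $i$th has law
$(1-a_\al(X_i))\delta_0+a_\al(X_i)\ga_{X_i}$, where
\[ a_\al(x)=\frac{\al g(x)}{(1-\al)\phi(x)+\al g(x)},\qquad
   \ga_x(u)=\frac{\phi(x-u)\ga(u)}{g(x)}. \]
The weight $a_\al(x)$ is even in $x$ and increasing in $\al$, and it satisfies
\begin{equation}\label{bayes}
 (1-\al)\,a_\al\,\phi=\al\,(1-a_\al)\,g.
\end{equation}

\subsection{Choosing $\al$ by marginal likelihood}

As in Johnstone and Silverman \cite{js}, let $\hal$ maximise
\[ \Lambda(\al)=\sum_{i=1}^n\log\big((1-\al)\phi(X_i)+\al g(X_i)\big) \]
over $[\al_n,1]$. The endpoint $\al_n>0$ is the weight for which the posterior median of
$\te_i$ vanishes exactly when $|X_i|\le\sqrt{2\log n}$. We write $\hat a_i=a_{\hal}(X_i)$,
and $\hat\te$ for the vector of coordinatewise medians of $\Pi_{\hal}[\cdot\given X]$. The
\emph{posterior risk} and the \emph{posterior radius} are
\[ R=\int d_q(\te,\te_0)\,d\Pi_{\hal}(\te\given X),\qquad
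   v=\int d_q(\te,\hat\te)\,d\Pi_{\hal}(\te\given X). \]

\subsection{Overview of earlier work}

The estimator $\hal$ was analysed in \cite{js}, through the thresholds of the posterior
median and moment bounds for the score in several ranges of signal size. Castillo and Mismer
\cite{cm} carried this analysis over to the whole posterior when $q=2$. The paper \cite{cs}
extends it to $q\le2$ and adds the theory of credible sets; it contains the only proof of the
coverage theorem known to us. Related analyses of $\hal$ are used for multiple testing in
\cite{cr,acr}. Zhang and Gao \cite{zg} obtain contraction rates by a variational argument,
for a weighted marginal likelihood. Coverage under excessive-bias conditions was established
for recentred Gaussian slabs in \cite{bn} and for the horseshoe in \cite{psv}.

Several of our ingredients come from this literature. Locating $\hal$ by the sign of the score
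and Bernstein's inequality is the method of \cite{js}. The correct order of $\hal$, and the
idea of bounding $v$ from below using null coordinates, are from \cite{cs}. That posterior
risk bounds pass to the median is noted in \cite{cv,cm}. Inequality \eqref{kkt} below is the
two-component case of the gradient inequality for mixture likelihoods \cite{lindsay}, and
lower bounds on the fitted marginal density at the data play a similar role in Jiang and Zhang
\cite{jz}. The $\chi^2$ calculation behind \eqref{chi} is standard in signal detection, see
\cite{baraud}. Our contribution is the use of \eqref{kkt} and \eqref{chi} in place of the
threshold and score-moment analysis.

\subsection{Outline and notation}

The theorems are stated in Section \ref{sec:main}, and Section \ref{sec:disc} explains where
the argument is shortened. Four lemmas are stated in Section \ref{sec:prelim}. The theorems
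are deduced from them in Section \ref{sec:proofs}, and the lemmas are proved in Section
\ref{sec:lemmas}. No result of the papers cited above is used in the proofs.

\step{Notation.} Probability and expectation under $\te_0$ are denoted by $P_{\te_0}$ and
$E_{\te_0}$, or simply $P$ and $E$. For real $\mu$, $E_\mu F$ is the mean of $F(\xi)$ for
$\xi\sim\cN(\mu,1)$. The letters $c,C$, and the constants implied by $\lesssim$, $\asymp$ and
$O(\cdot)$, do not depend on $n$, $q$ or $\te_0$. We set
$\diam_q(\cC)=\sup_{\te,\te'\in\cC}d_q(\te,\te')$. We use freely that
$|x+y|^q\le2|x|^q+2|y|^q$ for $0<q\le2$.

\section{Main results}\label{sec:main}

\subsection{Slab densities}

Throughout, $\delta\in(0,2)$ is fixed and the slab is that of \cite{cs},
\[ \ga(u)=\frac\delta2\,(1+|u|)^{-1-\delta}. \]

\subsection{Risk of the posterior}

\begin{thm}\label{thm:risk}
Let $q_0\in(\delta,2]$ and $\kappa>0$, and suppose $\kappa\log^2n\le s=o(n)$. For $n$ large
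enough and all $q\in[q_0,2]$,
\[ \sup_{\te_0\in\ell_0[s]}E_{\te_0}\int d_q(\te,\te_0)\,d\Pi_{\hal}(\te\given X)
   \le\frac{40q}{q-\delta}\,s\log^{q/2}(n/s). \]
\end{thm}

For $q\ge2\delta$ the constant is at most $80$, so this contains Theorem 1 of \cite{cs}.

\subsection{Adaptive credible sets}

Consider the ball
\[ \cC=\{\te\in\RR^n:\ d_q(\te,\hat\te)\le Mv\}, \]
whose posterior mass is at least $1-1/M$ by Markov's inequality. Given $A>1$ and $C_q,D_q>0$,
let $\Theta_0^q=\Theta_0^q[s;A,C_q,D_q]$ consist of those $\te_0\in\ell_0[s]$ that satisfy the
\emph{excessive-bias condition}: for some integer $\ell$ with $\log^2n\le\ell\le s$, the set
$S=\{i:|\te_{0,i}|\ge A\sqrt{2\log(n/\ell)}\}$ obeys
\begin{equation}\label{eb}
 \sum_{i\notin S}|\te_{0,i}|^q\le D_q\,\ell\log^{q/2}(n/\ell),\qquad |S|\ge\ell/C_q.
\end{equation}
The \emph{effective sparsity} $\tilde s_q$ of $\te_0$ is the value of $|S|$ for the least such
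$\ell$.

\begin{thm}\label{thm:cover}
Let $q\in(\delta,2]$ and $s=o(n)$. Put $K=1+C_qD_q$ and fix $M\ge96Kq/\delta$. Then, as
$n\to\infty$,
\begin{gather*}
 \inf_{\te_0\in\Theta_0^q}P_{\te_0}\Big(\diam_q(\cC)\le
   \frac{960MKq}{q-\delta}\,\tilde s_q\log^{q/2}(n/\tilde s_q)\Big)\to1,\\
 \inf_{\te_0\in\Theta_0^q}P_{\te_0}(\te_0\in\cC)\to1.
\end{gather*}
For any $q_0\in(\delta,2]$ the convergence is uniform in $q\in[q_0,2]$, provided $C_q$ and
$D_q$ stay in a compact subset of $(0,\infty)$.
\end{thm}

\begin{remark}
This contains Theorem 2 of \cite{cs}, where $q=2$ and $\delta\in(0,2)$, and their Theorem 3,
where $q\in(2\delta,2]$. The latter gives the sufficient condition
\[ M>192\,c_0\,(1+2^qC_qD_q)(2^{q-1}\vee1)(q-\delta)/\delta, \]
for a certain $c_0\ge1$. As $q<2(q-\delta)$ in that range, every such $M$ is allowed here.
\end{remark}

\section{Discussion}\label{sec:disc}

Three observations shorten the proof.

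First, a median is close to any point around which its distribution has a small $q$th moment.
The error of $\hat\te$ and the radius $v$ are therefore both at most a multiple of $R$. One
upper bound on $R$ replaces the separate treatments of bias, diameter and risk in \cite{cs},
and the shrinkage properties of the median are not needed.

Second, the optimality of $\hal$ prevents the posterior from putting much mass at zero on many
large observations. This is inequality \eqref{kkt}, which holds for every $X$. Bounding $R$
then requires no lower bound on $\hal$, whereas \cite{js,cm,cs} derive one through a sequence
of auxiliary thresholds.

Third, the statistics we need are even functions of the observations. By \eqref{chi}, all
signals below half the detection level can then be replaced by zero at once. Under the null,
\eqref{bayes} turns each expectation into an integral against $g$, which after rescaling is
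the integral of a power function.

We do not revisit the other results of \cite{cs}, namely those for deterministic $\al$, for
radii defined by posterior quantiles, and on the necessity of \eqref{eb}.

\section{Preliminaries for the proofs}\label{sec:prelim}

\subsection{The slab and the likelihood}

\begin{lem}\label{lem:slab}
\begin{enumerate}
\item[(a)] $g\asymp\ga$ on $\RR$, and $g(x)/\ga(x)\to1$ as $|x|\to\infty$.
\item[(b)] For all $x,\mu\in\RR$ and $q\in(0,2]$,
\[ \tfrac12|x-\mu|^q-C\le\int|u-\mu|^q\ga_x(u)\,du\le2|x-\mu|^q+C. \]
\item[(c)] $\al_n\lesssim(\log n)^{3/2}/n$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:lik}
Let $N(\al)=\sum_{i=1}^na_\al(X_i)$ and $\al\in[\al_n,1)$. If $\hal>\al$ then
$N(\al)\ge n\al$, and if $\hal\le\al$ then $N(\al)\le n\al$. Moreover, for every $X$,
\begin{equation}\label{kkt}
 \sum_{i=1}^n(1-\hat a_i)\,\frac g\phi(X_i)\le n.
\end{equation}
\end{lem}

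\subsection{Small signals and deterministic weights}\label{sec:frame}

To prove uniform statements it is enough to argue along an arbitrary sequence of parameters
indexed by $n$. Fix $q_0\in(\delta,2]$ and $\kappa>0$, and consider sequences $q\in[q_0,2]$,
$k$, $\te_0$ and a bounded sequence $K\ge1$ such that, with $L=\sqrt{2\log(n/k)}$,
\begin{equation}\label{soft}
 \kappa\log^2n\le k=o(n),\qquad
 \sum_{i=1}^n\Big(\frac{|\te_{0,i}|}L\wedge1\Big)^q\le Kk.
\end{equation}
From now on $n$ is taken large enough. Since $\delta<q_0\le2$, we have
\begin{equation}\label{orders}
 L\to\infty,\qquad k/n=e^{-L^2/2},\qquad L^\delta=o(L^q),\qquad L^\delta\log n=o(k).
\end{equation}
Let $I=\{i:|\te_{0,i}|\le L/2\}$ and let $J$ be its complement. Each $i\in J$ contributes at
least $1/4$ to the sum in \eqref{soft}, and each $i\in I$ at least $\te_{0,i}^2/L^2$. Hence
\begin{equation}\label{IJ}
 |J|\le4Kk,\qquad\sum_{i\in I}\te_{0,i}^2\le KkL^2.
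\end{equation}
We shall compare $\hal$ with weights of the form
\begin{equation}\label{weight}
 \al=\la kL^\delta/n=\la L^\delta e^{-L^2/2},
\end{equation}
with $\la$ in a compact subset of $(0,\infty)$. Such weights tend to zero, and they exceed
$\al_n$ by Lemma \ref{lem:slab}(c). At the scale $L$, the function $a_\al$ is nearly an
indicator.

\begin{lem}\label{lem:odds}
Let $\al$ be as in \eqref{weight}. For each $\eta>0$, $a_\al(Ly)\to\ind\{|y|>1\}$ uniformly on
$\{y:||y|-1|\ge\eta\}$. In addition,
\[ a_\al(Ly)\le e^{-L^2/4}\quad(|y|\le1/2),\qquad
   1-a_\al(Ly)\le e^{4-y^2}\quad(y\in\RR). \]
\end{lem}

The last lemma describes the contribution of the coordinates in $I$. Define
\[ T_\al(h)=\sum_{i\in I}a_\al(X_i)\,h(X_i/L),\qquad
   h_b(y)=|y|^q\ind\{|y|\le b\},\quad 0<b\le\infty. \]

\begin{lem}\label{lem:null}
Assume \eqref{soft} and let $\al$ be as in \eqref{weight}. For fixed $b\in(0,\infty]$,
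\[ ET_\al(1)=n\al-\la k+o(k),\qquad
   ET_\al(h_b)=\frac{\la\delta}{q-\delta}\,(b\wedge1)^{q-\delta}\,k+o(k). \]
Both statistics have variance $O(kL^\delta)$, which is $o(k^2)$.
\end{lem}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{An upper bound on $R$ and proof of Theorem \ref{thm:risk}}

\begin{prop}\label{prop:up}
Assume \eqref{soft} and let $\al^+=5KkL^\delta/n$. Then $P(\hal>\al^+)\le n^{-4}$, and there is
a random variable $Z\ge0$ with $EZ=o(kL^q)$ such that
\[ R\le\Big(\frac{20q}{q-\delta}-4\Big)KkL^q+Z. \]
\end{prop}

\begin{proof}
Write $R=\sum_ir_i$, where
\[ r_i=(1-\hat a_i)|\te_{0,i}|^q+\hat a_i\int|u-\te_{0,i}|^q\ga_{X_i}(u)\,du. \]

\step{Step 1, upper bound on $\hal$.}
If $\hal>\al^+$, then Lemma \ref{lem:lik}, \eqref{IJ} and Lemma \ref{lem:null} give
\[ T_{\al^+}(1)\ge N(\al^+)-|J|\ge n\al^+-4Kk\ge ET_{\al^+}(1)+Kk/2. \]
By Bernstein's inequality, a sum of independent $[0,1]$-valued variables with variance $V$
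exceeds its mean by $t$ with probability at most $\exp\{-t^2/(2V+2t/3)\}$. Here
$V\lesssim kL^\delta$, so by \eqref{orders},
$P(\hal>\al^+)\le\exp(-ck/L^\delta)\le n^{-4}$.

\step{Step 2, large signals.}
Lemma \ref{lem:slab}(a) shows that $x^2\le e^{-x^2/4}(g/\phi)(x)$ for large $|x|$. Considering
$|x|\le\sqrt2L$ and $|x|>\sqrt2L$ in turn, we obtain
\[ |x|^q\le2L^q+\frac kn\,\frac g\phi(x),\qquad x\in\RR. \]
By Lemma \ref{lem:slab}(b), $r_i\le2(1-\hat a_i)|X_i|^q+2|\eps_i|^q+C$. Summing over $J$ and
applying \eqref{kkt} yields
\begin{equation}\label{large}
 \sum_{i\in J}r_i\le4L^q|J|+2k+\sum_{i\in J}(2|\eps_i|^q+C).
\end{equation}
The last two terms have expectation $O(k)=o(kL^q)$.

\step{Step 3, small signals.}
From $|u-\te_{0,i}|^q\le2|\te_{0,i}|^q+2|u|^q$ and Lemma \ref{lem:slab}(b) we get
$r_i\le2|\te_{0,i}|^q+\hat a_i(4|X_i|^q+C)$. Bound $\hat a_i$ by $a_{\al^+}(X_i)$ if
$\hal\le\al^+$, and by $1$ otherwise. With $W=\sum_{i\in I}(4|X_i|^q+C)$,
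\begin{equation}\label{small}
 \sum_{i\in I}r_i\le2\sum_{i\in I}|\te_{0,i}|^q+4L^qT_{\al^+}(h_\infty)
   +CT_{\al^+}(1)+W\ind\{\hal>\al^+\}.
\end{equation}
By Lemma \ref{lem:null}, the second term differs from $20KkL^q\delta/(q-\delta)$ by $o(kL^q)$
in mean, and the third has expectation $O(kL^\delta)=o(kL^q)$. Since $EW^2\lesssim n^2L^4$,
Step 1 and the Cauchy--Schwarz inequality show that the fourth has expectation $o(1)$.

Finally, the first terms of \eqref{large} and \eqref{small} add up to at most
\[ 16L^q\sum_{i=1}^n\Big(\frac{|\te_{0,i}|}L\wedge1\Big)^q\le16KkL^q, \]
and $16+20\delta/(q-\delta)=20q/(q-\delta)-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
Every $\te_0\in\ell_0[s]$ satisfies \eqref{soft} with $k=s$ and $K=1$. Take expectations in
Proposition \ref{prop:up} and use $L^q\le2\log^{q/2}(n/k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}

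Take any sequence $\te_0\in\Theta_0^q$. Let $\ell$ be the least integer for which \eqref{eb}
holds, and let $k=\tilde s_q=|S|$.

\step{Step 0, consequences of the excessive-bias condition.}
We have $\log^2n\le\ell\le C_qk$ and $k\le s=o(n)$. The function $x\log^{q/2}(n/x)$ increases on
$(0,n/e]$, so
\[ \sum_{i\notin S}|\te_{0,i}|^q\le C_qD_q\,k\log^{q/2}\frac n{C_qk}\le C_qD_q\,kL^q. \]
Thus \eqref{soft} holds with $K=1+C_qD_q$. Also $2\log(n/\ell)\ge L^2-2\log C_q$. With
$\eta=(A-1)/3$, this gives
\begin{equation}\label{strong}
 |\te_{0,i}|\ge(1+2\eta)L\qquad\text{for all }i\in S.
\end{equation}

\step{Step 1, upper bounds on the error and the diameter.}
If $m$ is a median of a real variable $U$, then $|U-\mu|\ge|m-\mu|$ with probability at least
$1/2$, for any $\mu$. Hence $|m-\mu|^q\le2E|U-\mu|^q$. Applied to each coordinate of the
posterior, this shows
\[ d_q(\hat\te,\te_0)\le2R,\qquad v\le2R+2d_q(\hat\te,\te_0)\le6R,\qquad
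   \diam_q(\cC)\le4Mv\le24MR. \]
By Proposition \ref{prop:up} and Markov's inequality, with probability tending to one,
\begin{equation}\label{Rup}
 R\le\frac{20q}{q-\delta}\,KkL^q.
\end{equation}
As $L^q\le2\log^{q/2}(n/k)$, the statement on the diameter follows.

\step{Step 2, lower bound on $\hal$.}
Let $b=0.95$ and $\al^-=bkL^\delta/n$. By \eqref{strong} and Lemma \ref{lem:odds}, for $i\in S$,
\[ E[1-a_{\al^-}(X_i)]\le P(|\eps_1|>\eta L)+\sup_{|y|\ge1+\eta}(1-a_{\al^-}(Ly))=o(1). \]
So $\sum_{i\in S}a_{\al^-}(X_i)=k+o_P(k)$ by Markov's inequality. The sets $S$ and $I$ are
disjoint, and Lemma \ref{lem:null} with Chebyshev's inequality gives
\[ N(\al^-)\ge T_{\al^-}(1)+\sum_{i\in S}a_{\al^-}(X_i)=n\al^-+(1-b)k+o_P(k). \]
By Lemma \ref{lem:lik} and Proposition \ref{prop:up}, $P(\al^-<\hal\le\al^+)\to1$.

\step{Step 3, lower bound on the radius.}
Suppose $\al^-<\hal\le\al^+$. If $|X_i|\le bL$, then $\hat a_i\le a_{\al^+}(X_i)<1/2$ by Lemma
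\ref{lem:odds}, and so $\hat\te_i=0$. Keep only such coordinates of $I$ in $v$. By Lemma
\ref{lem:slab}(b),
\[ v\ge\sum_{i\in I:\,|X_i|\le bL}a_{\al^-}(X_i)\int|u|^q\ga_{X_i}(u)\,du
    \ge\tfrac12L^qT_{\al^-}(h_b)-CT_{\al^-}(1). \]
By Lemma \ref{lem:null}, the right-hand side equals
$\{\tfrac12b^{1+q-\delta}\delta/(q-\delta)+o_P(1)\}kL^q$. Since $b^{1+q-\delta}\ge b^3>5/6$, we
have, with probability tending to one,
\begin{equation}\label{vlow}
 v\ge\frac5{12}\,\frac\delta{q-\delta}\,kL^q.
\end{equation}
When \eqref{Rup} and \eqref{vlow} both hold, $d_q(\hat\te,\te_0)\le2R\le(96Kq/\delta)v\le Mv$,
that is, $\te_0\in\cC$. The argument allows $q\in[q_0,2]$, $C_q$ and $D_q$ to vary along the
sequence, which gives the stated uniformity. \qed

\section{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:slab}]
The elementary (Peetre) inequality $1+|x+z|\le(1+|x|)(1+|z|)$ implies
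\[ (1+|z|)^{-3}\le\frac{\ga(x+z)}{\ga(x)}\le(1+|z|)^3, \]
and for fixed $z$ the ratio tends to $1$ as $|x|\to\infty$. Integrating against $\phi(z)\,dz$
proves (a), the limit by dominated convergence.

It follows that $\ga_x(x+z)\lesssim(1+|z|)^3\phi(z)$. Hence $\int|u-x|^q\ga_x(u)\,du\le C$ for
all $x$ and all $q\in(0,2]$, which gives (b).

For (c), let $x=\sqrt{2\log n}$. The posterior median at $x$ is zero when $\al=\al_n$, so
$a_{\al_n}(x)\int_0^\infty\ga_x\le1/2$. The integral tends to $1$ by the moment bound just
proved, so $a_{\al_n}(x)\le2/3$ for large $n$. By \eqref{bayes},
$\al_n\le2\phi(x)/g(x)\lesssim x^3/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lik}]
The function $\Lambda$ is concave, so it is nondecreasing on $[\al_n,\hal]$ and nonincreasing on
$[\hal,1]$. The first assertion follows from
\[ \Lambda'(\al)=\sum_{i=1}^n\Big(\frac{a_\al(X_i)}\al-\frac{1-a_\al(X_i)}{1-\al}\Big)
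   =\frac{N(\al)-n\al}{\al(1-\al)}. \]
In particular $N(\hal)\le n\hal$, which is also true if $\hal=1$. By \eqref{bayes}, the sum in
\eqref{kkt} equals $(1-\hal)N(\hal)/\hal$, and so is at most $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:odds}]
By \eqref{bayes}, \eqref{weight} and Lemma \ref{lem:slab}(a), uniformly in $y$,
\[ \log\frac{a_\al(Ly)}{1-a_\al(Ly)}=\frac{L^2}2(y^2-1)+O\big(\log L+\log(1+|y|)\big). \]
This gives the convergence. The right-hand side is at most $-L^2/4$ for $|y|\le1/2$, and at
least $y^2$ for $|y|\ge2$. The two bounds follow, the second being trivial for $|y|\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:null}]
Let $h$ be either $1$ or $h_b$. Write $a=a_\al$ and $f(x)=a(x)h(x/L)$, an even function.

\step{Step 1, reduction to zero signals.}
We have $0\le h(y)\le1+y^2$. By \eqref{bayes} and Lemma \ref{lem:odds}, for $1\le j\le4$,
\begin{equation}\label{mom}
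 E_0f^j\le\frac\al{1-\al}\int(1-a(x))\Big(1+\frac{x^2}{L^2}\Big)^4g(x)\,dx\lesssim\al,
\end{equation}
because the factor multiplying $g$ is bounded.

If $F$ is even, then $E_\mu F=E_0[F\rho_\mu]$ with $\rho_\mu(x)=e^{-\mu^2/2}\cosh(\mu x)$. Under
$E_0$, the function $\rho_\mu$ has mean $1$ and variance $\cosh(\mu^2)-1\le\mu^4e^{\mu^2}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{chi}
 |E_\mu F-E_0F|\le\mu^2e^{\mu^2/2}\,(E_0F^2)^{1/2}.
\end{equation}
Take $F=f$ or $F=f^2$, and sum \eqref{chi} over $\mu=\te_{0,i}$, $i\in I$. By \eqref{IJ},
\eqref{mom} and \eqref{weight},
\[ \Big|\sum_{i\in I}EF(X_i)-nE_0F\Big|
   \lesssim kL^2e^{L^2/8}\sqrt\al+|J|\,\al
   \lesssim kL^3e^{-L^2/8}+k\al=o(k). \]
The choice $F=f^2$ gives $\Var T_\al(h)\le nE_0f^2+o(k)\lesssim kL^\delta$. The choice $F=f$
gives $ET_\al(h)=nE_0f+o(k)$.

\step{Step 2, the mean under the null.}
Put $w_n(y)=L^{1+\delta}g(Ly)$ and $w(y)=\frac\delta2|y|^{-1-\delta}$. By Lemma
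\ref{lem:slab}(a), $w_n\lesssim w$ and $w_n\to w$ pointwise on $\RR\setminus\{0\}$. Identity
\eqref{bayes} and the substitution $x=Ly$ give
\begin{equation}\label{scaled}
 nE_0f=\frac{\la k}{1-\al}\int(1-a(Ly))\,h(y)\,w_n(y)\,dy.
\end{equation}

Let $h=h_b$, so that $h(y)\le|y|^{q_0}+y^2$. Since $q_0>\delta$, Lemma \ref{lem:odds} and
dominated convergence yield
\[ \int\big|(1-a(Ly))w_n(y)-\ind\{|y|<1\}w(y)\big|\,(|y|^{q_0}+y^2)\,dy\to0. \]
The integral in \eqref{scaled} is therefore
\[ \int_{-1}^1h_b\,w+o(1)=\frac\delta{q-\delta}(b\wedge1)^{q-\delta}+o(1), \]
as required.

Let $h=1$. As $\int w_n=L^\delta$, the integral in \eqref{scaled} is
$L^\delta-\int a(Ly)w_n(y)\,dy$. In the last integral, the range $|y|\le1/2$ contributes at most
$L^\delta e^{-L^2/4}=o(1)$. The range $|y|>1/2$ contributes $\int_{|y|>1}w+o(1)=1+o(1)$, by
dominated convergence. Hence
\[ nE_0f=\frac{n\al-\la k+o(k)}{1-\al}=n\al-\la k+o(k), \]
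since $n\al^2=\la^2kL^{2\delta}e^{-L^2/2}=o(k)$.
\end{proof}

\end{document}
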